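\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{hypothesis}{Hypothesis (V)}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\alg}[1]{{#1}^{\mathrm{alg}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ev}{\mathrm{Ev}}

\begin{document}
\title[Approximations with a Fixed Exponent]{Diophantine Approximations on
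Definable Sets with a Fixed Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger showed that at most $cT^\epsilon$ rational points of height at most
$T$ lie within $T^{-\lambda}$ of a suitable transcendental definable set. His
exponent $\lambda$ depends on $\epsilon$. We remove this dependence for zero
sets of Noetherian functions. We do so under the hypothesis of Vojta's
inequality for rational points, of which a proof was recently announced. Under
the same hypothesis we find, for arbitrary bounded definable sets, the optimal
exponent beyond which the approximations lie on $cT^\epsilon$ hypersurfaces of
bounded degree. We also show that for almost all $N$ every non-zero sum of
$n+1$ $N$-th roots of unity has modulus at least $N^{-\lambda}$, with
$\lambda$ polynomial in $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

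Pila and Wilkie \cite{PW} proved that a set definable in an o-minimal
structure has few rational points outside its algebraic locus. Habegger
\cite{Hab} extended this to rational points that only come close to the set.
We refer to \cite{vdD} for o-minimal structures.

Let $|\cdot|$ be the maximum-norm. We write $q\in\IQ^n$ as
$(z_1/z_0,\ldots,z_n/z_0)$ with coprime integers $z_0\ge 1,z_1,\ldots,z_n$ and
set
\[
H(q)=|(z_0,\ldots,z_n)|\quad\text{and}\quad
\IQ^n(T)=\{q\in\IQ^n : H(q)\le T\}.
\]

\begin{theorem}[Habegger, Corollary 3 \cite{Hab}]
\label{thm:hab}
Let $X\subseteq\IR^n$ be closed and definable in a polynomially bounded
o-minimal structure. Suppose that $X$ contains no connected semi-algebraic set
of positive dimension. For each $\epsilon>0$ there are $c=c(X,\epsilon)$ and
$\lambda=\lambda(X,\epsilon)$ such that, for all $T\ge1$, at most
$cT^\epsilon$ points of $\IQ^n(T)$ have distance less than $T^{-\lambda}$ to
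$X$.
\end{theorem}

The exponent $\lambda$ is the weak point of this theorem. It grows as
$\epsilon$ shrinks, and Habegger remarks that his proof hardly controls it.
Counting by volume suggests something much better. There are about $T^{n+1}$
points in $\IQ^n(T)$, and the $T^{-\lambda}$-neighborhood of a bounded set of
dimension $k$ has volume about $T^{-\lambda(n-k)}$. So once
$\lambda>(n+1)/(n-k)$, approximations should only be plentiful for a geometric
reason. The usual method cannot detect this. Its auxiliary polynomials have
degree growing with $1/\epsilon$, and Liouville's Inequality transfers this
degree to $\lambda$.

In this paper we obtain exponents that do not depend on $\epsilon$. Our
arithmetic input is the following case of Vojta's Main Conjecture 3.4.3
\cite{Vojta}. The height $h$ and the proximity function $m_E$ at the real
place are recalled in Section \ref{sec:notation}.

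\begin{hypothesis}
Let $Y$ be a smooth projective variety over $\IQ$ with canonical bundle
$\omega_Y$. Let $E$ be a simple normal crossings divisor, let $\cL$ be an ample
line bundle, and let $\eta>0$. Then
\[
h_{\omega_Y}(y)+m_E(y)\le \eta h_{\cL}(y)+O(1)
\]
for all $y\in Y(\IQ)$ outside a proper Zariski closed subset of $Y$.
\end{hypothesis}

This is a consequence of Vojta's truncated conjecture \cite{Vojta:abc}. OpenAI
has announced a proof of an effective form of the latter, see \cite{Skolem}
where it is quoted and applied. We have not examined that proof. \emph{All our
theorems therefore carry (V) as an explicit hypothesis.} We need no
effectivity, no uniformity in $Y$, and no number field other than $\IQ$.

Let $U\subseteq\IC^n$ be open. A map $f=(f_1,\ldots,f_m):U\to\IC^m$ is called
\emph{Noetherian of format} $(l,d)$ if there are holomorphic functions
$\phi_1,\ldots,\phi_l$ on $U$ such that all $f_i$ and all
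$\partial\phi_i/\partial x_j$ are complex polynomials of degree at most $d$ in
$x_1,\ldots,x_n,\phi_1,\ldots,\phi_l$. Locally, this class contains the
Pfaffian, elliptic, and abelian functions as well as the modular
$j$-function. If $X\subseteq U$ is the zero set of $f$, we let $\alg X$ be the
set of all $x\in X$ such that $X$ contains a branch at $x$ of a complex
algebraic curve.

\begin{theorem}
\label{thm:noeth}
Assume (V). For all $n,m,l,d\ge1$ there is $\lambda=\lambda(n,m,l,d)$ with the
following property. Let $f:U\to\IC^m$ be Noetherian of format $(l,d)$ with zero
set $X$. Let $W\subseteq U\cap\IR^n$ be compact and disjoint from $\alg X$. Then
for every $\epsilon>0$ there is $c=c(f,W,\epsilon)$ such that
\[
\#\{q\in W\cap\IQ^n(T) : |f(q)|\le T^{-\lambda}\}\le cT^\epsilon
\quad\text{for all } T\ge1.
\]
\end{theorem}

So $\lambda$ depends neither on $\epsilon$ nor on the coefficients of the
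equations, which may be transcendental. Some condition such as the
differential equations is needed.

\begin{example}
Let $f(x,y)=y-\sum_{j\ge1}x^{j!}$ and $W=[0,1/2]\times[0,1]$. The series is a
transcendental function, so $\alg X=\emptyset$. Fix $k\ge1$. For an integer
$b\ge2$ the point $q=(1/b,\sum_{j\le k}b^{-j!})$ has height $b^{k!}$ and
$|f(q)|\le 2b^{-(k+1)!}$. If $T$ is large and $T/2\le b^{k!}\le T$, then
$|f(q)|\le T^{-k}$. The number of such $b$ has order $T^{1/k!}$. So no single
exponent works for this analytic function.
\end{example}

These points lie on one algebraic curve. Our next result shows that beyond the
volume threshold such a degeneration always takes place. It holds in every
o-minimal structure.

\begin{theorem}
\label{thm:def}
Assume (V). Let $X\subseteq\IR^n$ be a bounded set of dimension $k<n$ that is
definable in an o-minimal structure, and let
\[
\lambda>\frac{n+1}{n-k}.
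\]
For every $\epsilon>0$ there is $c=c(X,\lambda,\epsilon)$ with the following
property. If $T\ge1$, the points of $\IQ^n(T)$ at distance less than
$T^{-\lambda}$ from $X$ lie on at most $cT^\epsilon$ hypersurfaces of degree at
most $c$.
\end{theorem}

We may apply this, with $\epsilon/\binom{n}{k+1}$ in place of $\epsilon$, to
each projection of $X$ to $k+1$ coordinates. Intersecting the resulting
hypersurfaces gives the following.

\begin{corollary}
Assume (V) and let $X$ be as in Theorem \ref{thm:def}. Let $\lambda>k+2$ and
$\epsilon>0$. Then the points of $\IQ^n(T)$ at distance less than
$T^{-\lambda}$ from $X$ lie on $O(T^\epsilon)$ algebraic sets of dimension at
most $k$, cut out by polynomials of degree $O(1)$.
\end{corollary}

The corresponding step in Section 6 of \cite{Hab} has an exponent proportional
to $\epsilon^{-k}$. The threshold in Theorem \ref{thm:def} cannot be lowered for
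any $n$ and $k$.

\begin{example}
An integral basis of a totally real field of degree $n+1$ gives real linear
forms $L_0,\ldots,L_n$ with $|L_0(z)\cdots L_n(z)|\ge1$ for all non-zero
$z\in\IZ^{n+1}$. Let $X$ be a ball in the $k$-dimensional affine space
$L_1(1,x)=\cdots=L_{n-k}(1,x)=0$, and let $0<\lambda<(n+1)/(n-k)$. In the
coordinates $L_i$ there is a box, with $n-k$ sides of order $T^{1-\lambda}$ and
$k+1$ sides of order $T$, whose integer points all give approximations as in
Theorem \ref{thm:def}. Its volume $V$ has order $T^{n+1-\lambda(n-k)}$. The
first minimum of the centered box is at least of order $V^{-1/(n+1)}$, by the
property of the $L_i$. By Minkowski's Second Theorem all minima have this
order. So the box contains an $(n+1)$-dimensional grid of integer points with
side of order $V^{1/(n+1)}$. Hypersurfaces that cover the approximations must
have total degree at least of this order, which is a positive power of $T$.
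\end{example}

Hypothesis (V) does not apply to our problem directly. On a small cube we can
replace $X$ by an algebraic set, but this set moves with $T$ and has much
larger height than the points. So we adjoin many points of one cube to the
field of definition, one after the other. In some step of this tower the
left-hand side of Vojta's inequality barely increases. This is a variant of the
fiber power argument of Caporaso, Harris, and Mazur \cite{CHM}.

From this step we construct a derivation, in Proposition \ref{prop:derivation},
which is the main new tool of the paper. It yields an algebraic arc through one
of the points. The arc has integral jets and stays close to $X$, and the
exponents in these estimates do not see the degree or the height of the
approximating equations. So the arc can be substituted into differential
equations of fixed degree. That his conjecture should be tied to a derivative
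of rational points is an idea of Vojta, see Chapter 6 of \cite{Vojta} and the
Tautological Conjecture in \cite{Vojta:CIME}.

Analytic methods are effective for small exponents. Huxley \cite{Huxley} and
Huang \cite{Huang} obtained bounds of the expected size near curved planar
curves and hypersurfaces when $\lambda<2$. Our results concern the other end of
the range, where the expected number is less than one.

We now turn to the application that motivated Theorem \ref{thm:hab}. Following
Myerson \cite{Myerson}, let $f(n+1,N)$ be the least positive modulus of a sum
of $n+1$ $N$-th roots of unity. The next conjecture is stated in \cite{Hab}. It
is open for $n\ge4$.

\begin{conjecture}
For each $n$ there are $c(n)>0$ and $\lambda(n)$ such that
$f(n+1,N)\ge c(n)N^{-\lambda(n)}$ for all $N\ge1$.
\end{conjecture}

Habegger proved this bound for all but $O(T^\epsilon)$ primes $N\le T$, with an
unspecified exponent depending on $n$ and $\epsilon$. Dimitrov \cite{Dimitrov}
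proved a subexponential bound with boundedly many non-degenerate exceptions for
each $N$. Cheng \cite{Cheng} proved a quasi-polynomial bound for symmetric sums
of five terms, with polylogarithmically many exceptions for each $N$. He also
deduced a subexponential bound for all prime orders from the $abc$ conjecture,
taken uniformly over all number fields. For upper bounds see \cite{Myerson,
Barber, Kalogirou}. They show that $\lambda(n)$ must grow at least linearly.

\begin{theorem}
\label{thm:roots}
Assume (V). There is an absolute constant $C$ with the following property. Let
$n\ge1$, let $a_0,\ldots,a_n\in\IC\smallsetminus\{0\}$, and set
$\lambda=Cn^6\log(2n)$. Consider the integers $N\ge1$ for which there are $N$-th
roots of unity $\zeta_1,\ldots,\zeta_n$ with
\[
0<|a_0+a_1\zeta_1+\cdots+a_n\zeta_n|<N^{-\lambda}.
\]
They form a set of density zero. For every $\epsilon>0$ this set contains
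$O(T^\epsilon)$ primes up to $T$, where the constant depends on $\epsilon$ and
the $a_i$.
\end{theorem}

So one exponent, polynomial in $n$, serves for all $\epsilon$ and all
coefficients. We do not prove the conjecture itself. Our method needs many
approximations in one cube and says nothing about an isolated one. For the same
reason it does not settle the equidistribution conjecture of Dimitrov and
Habegger \cite{DH}. Moreover, our proofs give no value for the constants $c$.

Section \ref{sec:notation} fixes notation. Section \ref{sec:vojta} contains the
tower argument, the only place where (V) is used. The derivation is constructed
in Section \ref{sec:derivation}. We prove Theorems \ref{thm:noeth} and
\ref{thm:def} in Section \ref{sec:proofs} and Theorem \ref{thm:roots} in
Section \ref{sec:roots}.

\section{General Notation}
\label{sec:notation}

The height of a polynomial over $\IQ$ is the height $H$ of its vector of
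coefficients.

Our proofs are by contradiction and start from a sequence of counterexamples
with parameters $T_\nu\to\infty$. We fix a non-principal ultrafilter on the
indices $\nu\ge1$. The words \emph{almost all} $\nu$ and the symbol $\lim$ refer
to it. We write $u_\nu\ll v_\nu$ if $u_\nu\le cv_\nu$ for almost all $\nu$, with
$c$ independent of $\nu$.

Let $R$ be the set of sequences $g=(g_\nu)$ of rational numbers with
$\log H(g_\nu)\ll\log T_\nu$, where we identify sequences that agree for almost
all $\nu$. By the standard height inequalities $R$ is a subfield of the
ultrapower of $\IQ$. Given non-empty sets $S_\nu\subseteq\IQ^n(T_\nu)$, we let
$S\subseteq R^n$ be the set of all $q=(q_\nu)$ with $q_\nu\in S_\nu$. We call $S$
\emph{infinite} if $\#S_\nu\to\infty$. We call it \emph{dense} if, for each
$\nu$, no non-zero rational polynomial of degree at most $\nu$ vanishes on
$S_\nu$.

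\begin{lemma}
\label{lem:generic}
Let $K\subseteq R$ be a finitely generated field.
\begin{enumerate}
\item[(i)] If $S$ is infinite, some $q\in S$ has a coordinate that is
transcendental over $K$.
\item[(ii)] If $S$ is dense, the coordinates of some $q\in S$ are algebraically
independent over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (ii), enumerate the non-zero elements $G_1,G_2,\ldots$ of
$K[X_1,\ldots,X_n]$. Represent $G_i$ by non-zero rational polynomials
$G_{i,\nu}$ of degree at most $\deg G_i$. Let $i(\nu)\to\infty$ so slowly that
$G_{1,\nu}\cdots G_{i(\nu),\nu}$ has degree at most $\nu$. Pick $q_\nu\in S_\nu$
where this product does not vanish. Then $G_i(q)\ne0$ for all $i$.

For (i) we do the same with polynomials in one variable, keeping the degree of
the product below $(\#S_\nu)^{1/n}$. Some $q_\nu\in S_\nu$ has a coordinate that
is not a root of the product. The index of this coordinate is the same for
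almost all $\nu$.
\end{proof}

We use the following facts on metrics, see Section 2.7 of \cite{BG}. Let $\cL$
be a line bundle on a smooth projective variety $Y$ over $\IQ$. Write it as a
quotient of two very ample bundles and pull back the metrics on $\cO(1)$ given
by the maximum-norm. This defines a metric $\|\cdot\|_v$ on $\cL$ for each place
$v$ of $\IQ$. Non-zero vectors defined over $\IQ$ have $p$-adic norm in
$p^{\IZ}$. If a rational section $\sigma$ has no zero or pole at $y\in Y(\IQ)$,
then
\[
h_\cL(y)=-\sum_v\log\|\sigma(y)\|_v.
\]
For an effective divisor $E$ with canonical section $s_E$ we set
$m_E(y)=-\log\|s_E(y)\|_\infty$. Both functions are well-defined up to $O(1)$.

Let $z:Y\to\IP^m$ be a morphism such that $Y^0=z^{-1}(\IA^m)$ is non-empty. Let
$\sigma$ be a section of $\cL$ over $Y^0$. Its polar divisor is at most $e$ times
the pull-back of the hyperplane at infinity, for some $e\ge0$. Then
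\begin{equation}
\label{eq:bounded}
\|\sigma(y)\|_v\le c_v\max\{1,|z(y)|_v\}^e\quad\text{for all } y\in Y^0(\IQ),
\end{equation}
where $c_v=1$ for all but finitely many $v$. In particular, sections that are
regular on all of $Y$ are bounded.

\section{Variations on Vojta's Inequality}
\label{sec:vojta}

From now on we assume (V).

A \emph{model} of a finitely generated field $K\subseteq R$ is a pair $(Y,E)$,
where $Y$ is a smooth projective variety over $\IQ$ with function field $K$ and
$E$ is a simple normal crossings divisor. The inclusion $K\subseteq R$ determines
points $y_\nu\in Y(\IQ)$. Indeed, take generators of the coordinate ring of an
affine open subset. Their $\nu$-th components satisfy the finitely many defining
relations for almost all $\nu$. For each $g\in K$ we have $g(y_\nu)=g_\nu$ for
almost all $\nu$. So almost all $y_\nu$ avoid any given proper Zariski closed
subset.

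As $K\subseteq R$, we have $|h_\cL(y_\nu)|\ll\log T_\nu$ for very ample $\cL$,
and hence for all $\cL$. The function $m_E$ is bounded from below. We apply (V)
and let $\eta$ tend to $0$ to find that
\begin{equation}
\label{eq:kappa}
\kappa(Y,E)=\lim\frac{h_{\omega_Y}(y_\nu)+m_E(y_\nu)}{\log T_\nu}
\quad\text{lies in}\quad(-\infty,0].
\end{equation}

\begin{lemma}
\label{lem:tower}
Let $K_0\subseteq R$ be finitely generated, let
$\cF\subseteq K_0[Z_1,\ldots,Z_m]$ be finite, and let $\eta>0$. Let
$\mathbf z_1,\mathbf z_2,\ldots\in R^m$ and set $K_i=K_{i-1}(\mathbf z_i)$.
There are an index $i\ge1$, a model $(B,E_B)$ of $K_{i-1}$, and a model $(Y,E)$
of $K_i$ with the following properties.
\begin{enumerate}
\item[(i)] The inclusion $K_{i-1}\subseteq K_i$ defines a morphism $\pi:Y\to B$,
and $\mathbf z_i$ defines a morphism $Y\to\IP^m$.
\item[(ii)] The divisor $E$ contains $\pi^{-1}(E_B)$ and the zeros and poles of
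each non-zero $F(\mathbf z_i)$ with $F\in\cF$.
\item[(iii)] We have $\kappa(Y,E)-\kappa(B,E_B)<\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with any model of $K_0$. By resolution of singularities we successively
find models $(Y_i,E_i)$ of $K_i$ such that (i) and (ii) hold in every step. If
(iii) failed in every step, then $\kappa(Y_i,E_i)\ge\kappa(Y_0,E_0)+i\eta$ would
be positive for large $i$. This contradicts (\ref{eq:kappa}).
\end{proof}

Let us put the conclusion in the form in which we use it. Write $K=K_{i-1}$ and
$L=K_i$, and let $r$ be the transcendence degree of $L/K$. Consider
\[
\cN=\omega_Y\otimes\pi^*\omega_B^{-1}\quad\text{and}\quad
\cN^{\log}=\omega_Y(E)\otimes\pi^*(\omega_B(E_B))^{-1}.
\]
These bundles have the same rational sections. We write $\|\cdot\|_p$ for the
$p$-adic metric on $\cN$ and $\|\cdot\|_{\log}$ for the real metric on
$\cN^{\log}$. By (iii), every non-zero rational section $\sigma$ satisfies
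\begin{equation}
\label{eq:product}
\|\sigma(y_\nu)\|_{\log}\prod_p\|\sigma(y_\nu)\|_p\ge T_\nu^{-\eta}
\quad\text{for almost all }\nu.
\end{equation}

Rational $1$-forms $\alpha_1,\ldots,\alpha_r$ on $Y$ define a rational section
\[
[\alpha_1,\ldots,\alpha_r]=
(\pi^*\omega\wedge\alpha_1\wedge\cdots\wedge\alpha_r)\otimes\pi^*\omega^{-1},
\]
where $\omega\ne0$ is any rational form of top degree on $B$. It does not depend
on $\omega$. It depends only on the images of the $\alpha_j$ in $\Omega_{L/K}$,
and is non-zero if these images are a basis. We will use two properties.
\begin{enumerate}
\item[(a)] It is a regular section of $\cN$ wherever
$\alpha_1\wedge\cdots\wedge\alpha_r$ is regular.
\item[(b)] It is a regular section of $\cN^{\log}$ wherever all $\alpha_j$ are
regular sections of $\Omega^1_Y(\log E)$.
\end{enumerate}
For (a), take $\omega$ to be a local generator of $\omega_B$. For (b), take a
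local generator of $\omega_B(E_B)$. Its pull-back is a logarithmic form along
$E$, since $\pi^{-1}(E_B)\subseteq E$. Note that (b) applies on all of $Y$ to
forms $dg/g$ where the zeros and poles of $g$ lie in $E$.

\begin{proposition}
\label{prop:jacobian}
Let $S\subseteq R^n$ be dense, let $\cF\subseteq R[X_1,\ldots,X_n]$ be a finite
set of non-zero polynomials, and let $\eta>0$. There is $q\in S$ at which no
member of $\cF$ vanishes and such that
\[
\left|\det\left(\frac{\partial F_i/\partial X_j}{F_i}(q)_\nu\right)_{i,j}\right|
\ll T_\nu^{n+1+\eta}\quad\text{for all }F_1,\ldots,F_n\in\cF.
\]
\end{proposition}
\begin{proof}
Let $K_0$ be generated by the coefficients of $\cF$. By Lemma
\ref{lem:generic}(ii) we can choose $\mathbf z_1,\mathbf z_2,\ldots\in S$ such
that each step in the tower has transcendence degree $n$. Let $q$ be the
$\mathbf z_i$ given by Lemma \ref{lem:tower} and set
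$\sigma=[dq_1,\ldots,dq_n]\ne0$.

The form $dX_1\wedge\cdots\wedge dX_n$ on $\IP^n$ has a pole of order $n+1$ at
infinity. So (a) and (\ref{eq:bounded}) give
\[
\prod_p\|\sigma(y_\nu)\|_p\ll\prod_p\max\{1,|q_\nu|_p\}^{n+1}\le T_\nu^{n+1}.
\]
Let $J\in L$ be the determinant in question and $g_i=F_i(q)$. Then
$J\sigma=[dg_1/g_1,\ldots,dg_n/g_n]$. By (b) we have
$|J_\nu|\,\|\sigma(y_\nu)\|_{\log}\ll1$. The claim follows from
(\ref{eq:product}).
\end{proof}

\section{Construction of the Auxiliary Derivation}
\label{sec:derivation}

If $S$ is merely infinite, its points may lie on a variety of very large degree
and height. The next proposition lets us differentiate along this variety at a
cost that depends only on $n$. We set
\[
\beta=2n+5.
\]

\begin{proposition}
\label{prop:derivation}
Let $S\subseteq R^n$ be infinite, let $\cF\subseteq R[X_1,\ldots,X_n]$ be
finite, and let $s\ge1$. There are a point $q\in S$, a finitely generated field
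$L\subseteq R$ containing the coordinates of $q$ and the coefficients of $\cF$,
a derivation $\Theta$ of $L$, and positive integers $\Delta_\nu$ with the
following properties.
\begin{enumerate}
\item[(i)] We have $\Theta q\ne0$, the field $L$ has transcendence degree one
over $\ker\Theta$, and $\ker\Theta$ contains the coefficients of $\cF$.
\item[(ii)] If $1\le j\le s$, then $\Delta_\nu^j(\Theta^jq)_\nu\in\IZ^n$ for
almost all $\nu$.
\item[(iii)] If $1\le j\le s$ and $g=F(q)$ with $F\in\cF$, then
$\Delta_\nu^j|(\Theta^jg)_\nu|\ll T_\nu^{\beta j}|g_\nu|$.
\end{enumerate}
\end{proposition}
\begin{proof}
To a point $q\in S$ we attach $z=(z_0,\ldots,z_n)\in R^{n+1}$, whose components
are the integer vectors in the definition of $H(q_\nu)$. Let $K_0$ be generated
by the coefficients of $\cF$. We build a tower by adjoining such vectors. By
Lemma \ref{lem:generic}(i) we can do it so that in each step $q$ is not
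algebraic over the preceding field. We apply Lemma \ref{lem:tower}, with
$\eta=1/2$, to the set consisting of $Z_0,\ldots,Z_n$ and the homogenizations of
the members of $\cF$. We obtain $L=K(z)$ and $\pi:Y\to B$. The zeros and poles of
all non-zero $z_i$ and $F(q)$ lie in $E$.

Choose a transcendence basis $w_1,\ldots,w_r$ of $L/K$ among the $z_i$, so
$1\le r\le n+1$. As $q$ is not algebraic over $K$, one of the $K$-derivations
$\partial/\partial w_i$ does not kill it. We may assume that $i=1$ and set
\[
\Theta=w_1\frac{\partial}{\partial w_1},\qquad
\sigma=[dw_1,\ldots,dw_r],\qquad
\tau=\Bigl[\frac{dw_1}{w_1},\ldots,\frac{dw_r}{w_r}\Bigr].
\]
Then (i) holds. For all $g\in L$ we have
\begin{equation}
\label{eq:bracket}
(\Theta g)\sigma=w_1[dg,dw_2,\ldots,dw_r]\quad\text{and}\quad
(\Theta g)\tau=\Bigl[dg,\frac{dw_2}{w_2},\ldots,\frac{dw_r}{w_r}\Bigr].
\end{equation}

We need a remark on iterating $\Theta$. Let $A\subseteq L$ be a subring, let
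$u\in A$ be non-zero, and let $\cM\subseteq L$ be an $A$-module. Suppose that
$D=u\Theta$ preserves both $A$ and $\cM$. Then
\begin{equation}
\label{eq:iterate}
u^{2j}\Theta^j\cM\subseteq\cM\quad\text{for all }j\ge0.
\end{equation}
This follows by induction from $\Theta(a/u^{2j})=(uDa-2jaDu)/u^{2j+2}$.

\emph{The finite places.} Let $A$ be the local ring of a point of
$Y^0=z^{-1}(\IA^{n+1})$. It contains all $z_i$. By (a), $\sigma$ is $u$ times a
local generator of $\cN$ for some $u\in A$. By (a) and (\ref{eq:bracket}) the
derivation $u\Theta$ preserves $A$. So (\ref{eq:iterate}) with $\cM=A$ shows that
$(\Theta^jz_i)\sigma^{\otimes 2j}$ is regular on $Y^0$. The points $z(y_\nu)$
are integral. Hence (\ref{eq:bounded}) provides $c_p\in\{1,p,p^2,\ldots\}$, all
but finitely many equal to $1$, such that for almost all $\nu$ we have
\[
\|\sigma(y_\nu)\|_p\le c_p\quad\text{and}\quad
\|\sigma(y_\nu)\|_p^{2j}\,|(\Theta^jz_i)_\nu|_p\le c_p
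\]
for all primes $p$, all $i$, and all $1\le j\le s$. Thus
\[
d_\nu=\prod_p\frac{c_p}{\|\sigma(y_\nu)\|_p}
\]
is a positive integer with $|d_\nu|_p=\|\sigma(y_\nu)\|_p/c_p$, and
$d_\nu^{2j}(\Theta^jz_i)_\nu\in\IZ$ for $0\le j\le s$.

Now $z_0^{j+1}\Theta^j(z_i/z_0)$ is a polynomial with integer coefficients in
the derivatives of $z_0$ and $z_i$. In each of its monomials the orders of
differentiation add up to $j$. As $2j\ge j+1$, we get (ii) with
\[
\Delta_\nu=(z_{0,\nu}d_\nu)^2.
\]

\emph{The real place.} Let $g=F(q)$ with $F\in\cF$. We may assume $g\ne0$. Let
$A$ be the local ring of any point of $Y$. By (b), $\tau$ is $u$ times a local
generator of $\cN^{\log}$ for some $u\in A$. By (b) and (\ref{eq:bracket}) the
derivation $u\Theta$ preserves $A$, and $u\Theta g/g\in A$. So it preserves
$\cM=Ag$. By (\ref{eq:iterate}) the section $(\Theta^jg/g)\tau^{\otimes2j}$ of
$(\cN^{\log})^{\otimes 2j}$ is regular on $Y$. Therefore
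\[
\|\tau(y_\nu)\|_{\log}^{2j}\,|(\Theta^jg)_\nu|\ll|g_\nu|.
\]
On the other hand, $\sigma=w_1\cdots w_r\tau$ and (\ref{eq:product}) give
\[
d_\nu\ll T_\nu^{1/2}\|\sigma(y_\nu)\|_{\log}
\le T_\nu^{n+3/2}\|\tau(y_\nu)\|_{\log}.
\]
So $\Delta_\nu\ll T_\nu^{2n+5}\|\tau(y_\nu)\|_{\log}^2$, and (iii) follows.
\end{proof}

We now integrate $\Theta$. Each finite subset of $L$ lies in a finitely
generated $\IQ$-algebra $\cO\subseteq L$ with $\Theta\cO\subseteq\cO$. To see
this, enlarge the subset so that it generates $L$ and invert a common
denominator of the derivatives of its elements. For almost all $\nu$ there is a
homomorphism $\ev_\nu:\cO\to\IQ$ that sends each of finitely many chosen
generators $g$ to $g_\nu$. We define
\[
\Ev_\nu(g)=\sum_{j\ge0}\ev_\nu(\Theta^jg)\frac{(\Delta_\nu t)^j}{j!}.
\]
By the Leibniz rule this is a ring homomorphism, and it transforms
$\Delta_\nu\Theta$ into $d/dt$. The series converge near $0$, since the images
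of the generators solve a polynomial system of differential equations. Enlarging
$\cO$ does not change $\Ev_\nu(g)$ for almost all $\nu$. So we obtain analytic
germs
\[
\gamma_\nu=\Ev_\nu(q):(\IC,0)\to(\IC^n,q_\nu).
\]

\begin{proposition}
\label{prop:arcs}
Let $U\subseteq\IC^n$ be open, let $f:U\to\IC^m$ be holomorphic, and let
$W\subseteq U\cap\IR^n$ be compact. Let $\lambda,\epsilon>0$ and $s\ge1$.
Suppose that $T_\nu\ge1$, that $S_\nu\subseteq W\cap\IQ^n(T_\nu)$ has at least
$\nu T_\nu^\epsilon$ elements, and that $|f|\le T_\nu^{-\lambda}$ on $S_\nu$.
Then $T_\nu\to\infty$ and there are $q\in S$, $L$, $\Theta$, and $\Delta_\nu$ as
above with the following properties. We have $\Theta q\ne0$, the field $L$ has
transcendence degree one over $\ker\Theta$, and for $1\le j\le s$ and almost all
$\nu$
\begin{equation}
\label{eq:arcs}
\gamma_\nu^{(j)}(0)\in\IZ^n,\qquad
|\gamma_\nu^{(j)}(0)|\ll T_\nu^{\beta j},\qquad
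|(f\circ\gamma_\nu)^{(j)}(0)|\ll T_\nu^{\beta j-\lambda}.
\end{equation}
\end{proposition}
\begin{proof}
Each $\IQ^n(T)$ is finite, so $T_\nu\to\infty$. Cover $W$ by
$O(T_\nu^\epsilon)$ cubes of side $T_\nu^{-\epsilon/n}$ and replace $S_\nu$ by
its largest intersection with one of them. Then $S$ is still infinite.

Take the Taylor polynomial of $f$ of degree $s+\lceil n\lambda/\epsilon\rceil$
at a point of $S_\nu$. Its coefficients in the monomial basis are bounded. We
round their real and imaginary parts to multiples of
$1/\lceil T_\nu^\lambda\rceil$ and call the result $F_\nu$. All partial
derivatives of $f-F_\nu$ of order at most $s$ are $O(T_\nu^{-\lambda})$ on
$S_\nu$.

Write each coordinate of $F_\nu$ as $F'_\nu+\sqrt{-1}F''_\nu$ with rational
polynomials $F'_\nu$ and $F''_\nu$. Both are $O(T_\nu^{-\lambda})$ on $S_\nu$,
which consists of real points. They define elements of $R[X_1,\ldots,X_n]$. We
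apply Proposition \ref{prop:derivation} to these elements and to
$X_1,\ldots,X_n$. This gives the first two claims in (\ref{eq:arcs}), and the
third one with $F_\nu$ in place of $f$.

By the chain rule, the $j$-th derivative of $(f-F_\nu)\circ\gamma_\nu$ at $0$
is a sum of boundedly many terms. Each is a partial derivative of $f-F_\nu$ at
$q_\nu$ times derivatives of coordinates of $\gamma_\nu$ whose orders add up to
$j$. So it is $O(T_\nu^{\beta j-\lambda})$ as well.
\end{proof}

Observe that $\epsilon$ does not occur in the exponents in (\ref{eq:arcs}).

\section{Proof of Theorems \ref{thm:noeth} and \ref{thm:def}}
\label{sec:proofs}

We need a \L ojasiewicz Inequality that keeps track of heights. Explicit
versions go back to Brownawell \cite{Brownawell}. The following weak form has a
short proof.

\begin{lemma}
\label{lem:loja}
Given $l,m,d\ge1$ there is $c=c(l,m,d)$ with the following property. Let $M\ge2$
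be an integer and let $G_1,\ldots,G_m\in\IQ[\Phi_1,\ldots,\Phi_l]$ have degree
at most $d$ and height at most $M$. If $u\in\IC^l$ satisfies $|u|\le M$ and
$\max_i|G_i(u)|<M^{-c}$, then the $G_i$ have a common zero at distance less than
$1/M$ from $u$.
\end{lemma}
\begin{proof}
For the moment let the vector $g$ of all coefficients and the number $M\ge2$ be
real. Consider the compact set of $u\in\IC^l$ with $|u|\le M$ that have distance
at least $1/M$ from every common zero. Let $\mu(g,M)>0$ be the minimum of
$\max_i|G_i(u)|$ on this set, or $1$ if the set is empty. By quantifier
elimination, the graph of $\mu$ is described by sign conditions on finitely many
integer polynomials $E(g,M,t)$ that depend only on $l,m,d$.

Fix $g$ and $M$. One of the $E(g,M,t)$ is a non-zero polynomial in $t$ that
vanishes at $\mu(g,M)$. Otherwise all signs would be constant near this value,
and the graph would contain a vertical interval. If $g$ and $M$ are as in the
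lemma, we clear denominators and find that $\mu(g,M)$ is a root of a non-zero
integer polynomial with coefficients bounded by $M^{c-1}$. Thus
$\mu(g,M)\ge M^{-c}$.
\end{proof}

We also use a theorem of Seidenberg \cite{Seidenberg}. Given $l$ and
$d_0,d_1,\ldots$, the length of a strictly ascending chain of ideals
$I_0\subsetneq I_1\subsetneq\cdots$ in a polynomial ring in $l$ variables over a
field, with $I_j$ generated in degree at most $d_j$, is bounded independently of
the field. Such chains were applied to differential equations by Novikov and
Yakovenko \cite{NY}.

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
We add all coefficients that occur in the definition of $f$ to the list
$\phi=(\phi_1,\ldots,\phi_l)$, as constant functions. After enlarging $l$ and
$d$ we then have
\[
f_k=Q_k(x,\phi)\quad\text{and}\quad
\frac{\partial\phi_i}{\partial x_j}=P_{ij}(x,\phi)
\]
with integer polynomials $Q_k$ and $P_{ij}$ that depend only on $n$, $m$, and the
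format. The constants $s,c_1,c_2$ below depend only on these data. We will take
$\lambda=\beta s+c_1c_2+1$.

Let $s\ge1$ be so large that there is no strictly ascending chain
$I_0\subsetneq\cdots\subsetneq I_{s+1}$ in $l$ variables with $d_j=(j+1)d$.
Suppose the assertion fails for some $\epsilon$. Then there are $T_\nu$ and
$S_\nu$ as in Proposition \ref{prop:arcs}, and we obtain $q,L,\Theta,\Delta_\nu$,
and $\gamma_\nu$.

\emph{Step 1: an exact solution along the arc.} We extend $\Theta$ to
$L[\Phi_1,\ldots,\Phi_l]$ by
\[
\Theta\Phi_i=\sum_{j=1}^nP_{ij}(q,\Phi)\Theta q_j.
\]
Set $G_{jk}=\Theta^j(Q_k(q,\Phi))$. It has degree at most $(j+1)d$ in $\Phi$.
Let $I_j$ be the ideal generated by all $G_{ik}$ with $i\le j$. By the choice of
$s$ we have $I_j=I_{j+1}$ for some $j\le s$. Then $\Theta I_j\subseteq I_j$, and
so
\begin{equation}
\label{eq:stable}
G_{s+1,k}\in I_s\quad\text{for all }k.
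\end{equation}

Let $j\le s$. Then $\Delta_\nu^jG_{jk,\nu}$ is a fixed integer polynomial in
$\Phi$, $q_\nu$, and $\gamma_\nu'(0),\ldots,\gamma_\nu^{(j)}(0)$. By
(\ref{eq:arcs}), as an element of $\IQ[\Phi]$ it has height at most
$M_\nu=\lceil T_\nu^{c_1}\rceil$ for almost all $\nu$, where $c_1\ge1$. By the
chain rule its value at $\phi(q_\nu)$ is $(f_k\circ\gamma_\nu)^{(j)}(0)$, which
is $O(T_\nu^{\beta s-\lambda})$. Let $c_2$ be the constant that Lemma
\ref{lem:loja} attaches to $(s+1)m$ polynomials of degree $(s+1)d$ in $l$
variables. By our choice of $\lambda$ the lemma applies for almost all $\nu$. It
yields a common zero $u^0_\nu$ of all $G_{jk,\nu}$ with $j\le s$ such that
\begin{equation}
\label{eq:initial}
|u_\nu^0-\phi(q_\nu)|\le T_\nu^{-1}.
\end{equation}

Let $u_\nu(t)$ be the germ that solves
\begin{equation}
\label{eq:ode}
du_i=\sum_{j=1}^nP_{ij}(x,u)\,dx_j\qquad(1\le i\le l)
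\end{equation}
along $x=\gamma_\nu(t)$ with $u_\nu(0)=u_\nu^0$. Choose $\cO$ so large that the
relations (\ref{eq:stable}) hold in $\cO[\Phi]$, and extend $\Ev_\nu$ by
$\Phi\mapsto u_\nu(t)$. The extension still transforms $\Delta_\nu\Theta$ into
$d/dt$. By (\ref{eq:stable}) the germs $\Ev_\nu(G_{jk})$ with $j\le s$ satisfy a
homogeneous linear system of differential equations with holomorphic
coefficients. They vanish at $t=0$, so they vanish identically. In particular,
\begin{equation}
\label{eq:exact}
Q_k(\gamma_\nu(t),u_\nu(t))=0\quad\text{for all }k.
\end{equation}

\emph{Step 2: continuation.} Since $L$ has transcendence degree one over
$\ker\Theta$, for all $i<j$ there is a non-zero polynomial $A_{ij}$ over
$\ker\Theta$ with $A_{ij}(q_i,q_j)=0$. We apply $\Ev_\nu$. For almost all $\nu$
the non-zero polynomials $A_{ij,\nu}(x_i,x_j)$, whose degrees are bounded,
vanish on $\gamma_\nu$.

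We may assume $\Theta q_1\ne0$, so $\gamma_{\nu,1}'(0)\ne0$ for almost all
$\nu$. On the germ, $x_2,\ldots,x_n$ are then algebraic functions of $x_1$. We
continue them along a ray in the $x_1$-plane that starts at $q_{\nu,1}$ and
afterwards avoids their finitely many singularities. Fix $\rho>0$ such that the
closed $\rho$-neighborhood of $W$ in $\IC^n$ lies in $U$. We stop when
$|x-q_\nu|$ first reaches $\rho$ and call the resulting path $\Gamma_\nu$.

The length of $\Gamma_\nu$ is bounded independently of $\nu$. Indeed, the real
and imaginary parts of the coordinates are algebraic functions of the parameter
of the ray, with equations of bounded degree. So each of them takes all but
finitely many values a bounded number of times. As they are bounded, their total
variation is bounded.

The function $\phi$ also solves (\ref{eq:ode}) along $\Gamma_\nu$. The
polynomials $P_{ij}$ have a uniform Lipschitz constant on the compact set where
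$x$ is in the said neighborhood and $|u-\phi(x)|\le1$. By (\ref{eq:initial}) and
Gr\"onwall's Inequality, $u_\nu$ continues analytically along all of
$\Gamma_\nu$ and satisfies $|u_\nu-\phi|\ll T_\nu^{-1}$ there. The identity
(\ref{eq:exact}) persists under continuation. Hence
\[
\max_{x\in\Gamma_\nu}|f(x)|\ll T_\nu^{-1}.
\]

\emph{Step 3: the limit.} We scale each $A_{ij,\nu}$ to have largest coefficient
of modulus $1$. Among the indices for which all of the above holds, we pick a
subsequence along which these polynomials converge, $q_\nu$ converges to some
$x_0\in W$, and $\Gamma_\nu$ converges to some $\Gamma$ in the Hausdorff metric.
The limit polynomials are non-zero, so they cut out an algebraic set $Z$ of
dimension at most one. The set $\Gamma$ is connected, lies in $Z\cap X$, and
contains $x_0$ and a point at distance $\rho$ from it. So $x_0$ is not isolated
in $Z\cap X$, and $f$ vanishes on a branch of $Z$ at $x_0$. Thus
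$x_0\in W\cap\alg X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Let $b=\lceil n\lambda/\epsilon\rceil$. By the Reparametrization Theorem,
Corollary 5.2 \cite{PW}, and after scaling, $X$ is covered by the images of
finitely many $C^b$ maps $(0,1)^k\to\IR^n$ whose derivatives up to order $b$ are
bounded. Cut $(0,1)^k$ into $O(T^\epsilon)$ cubes of side at most
$T^{-\epsilon/n}$. On each cube we replace the map by a Taylor polynomial of
degree less than $b$, with coefficients rounded to multiples of
$1/\lceil T^\lambda\rceil$. We obtain $O(T^\epsilon)$ rational polynomial maps
$\psi$ with bounded coefficients and height $O(T^\lambda)$. Each approximation
to $X$ lies within $c_1T^{-\lambda}$ of some $\psi([0,1]^k)$, where $c_1$ is
independent of $T$.

It suffices to show that the points of $\IQ^n(T)$ within $c_1T^{-\lambda}$ of
one $\psi([0,1]^k)$ lie on a hypersurface of bounded degree. Suppose not. Then
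there are $T_\nu$, $\psi_\nu$, and sets $S_\nu$ of such points for which $S$ is
dense. This forces $T_\nu\to\infty$. The $\psi_\nu$ define
$\psi\in R[t_1,\ldots,t_k]^n$.

Any $k+1$ coordinates of $\psi$ are algebraically dependent over $R$. So for
each $I\subseteq\{1,\ldots,n\}$ with $k+1$ elements there is a non-zero
$G_I\in R[X_i:i\in I]$ with $G_I(\psi)=0$. Fix an integer $c_2$ with
$|x|\le c_2-1$ on all $S_\nu$. Let $\cF$ consist of all $X_i+c_2$ and of all
non-zero partial derivatives of the $G_I$, of every order including $0$. Let
$\eta>0$ and take $q$ from Proposition \ref{prop:jacobian}.

We claim that for each $I$ there are $i\in I$ and a derivative $F\in\cF$ of
$G_I$ with
\begin{equation}
\label{eq:large}
\left|\frac{\partial F/\partial X_i}{F}(q)_\nu\right|\ge T_\nu^{\lambda-\eta}
\quad\text{for almost all }\nu.
\end{equation}
Otherwise each derivative of $G_{I,\nu}$ of order $j$ at $q_\nu$ has modulus at
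most $T_\nu^{(\lambda-\eta)j}|G_I(q)_\nu|$. But $G_{I,\nu}$ has a zero within
$c_1T_\nu^{-\lambda}$ of $q_\nu$. Taylor's formula then gives
$|G_I(q)_\nu|\ll T_\nu^{-\eta}|G_I(q)_\nu|$, which is absurd as $G_I(q)\ne0$.

We apply the claim $n-k$ times, each time with a set $I$ that avoids the indices
$i$ found so far. After renumbering the coordinates we get
$F_1,\ldots,F_{n-k}$ such that $F_i$ satisfies (\ref{eq:large}) for $X_i$ and
does not involve $X_1,\ldots,X_{i-1}$. Set $F_i=X_i+c_2$ for $i>n-k$. The matrix
in Proposition \ref{prop:jacobian} is then triangular, and its last $k$ diagonal
entries are at least $1/(2c_2)$. Therefore
\[
(n-k)(\lambda-\eta)\le n+1+\eta.
\]
This contradicts $\lambda>(n+1)/(n-k)$ if $\eta$ is small.
\end{proof}

\section{Application to Sums of Roots of Unity}
\label{sec:roots}

For exponential sums we can replace the chain of ideals by a Wronskian, as
Brownawell and Masser \cite{BM} did for vanishing sums in function fields. This
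gives a polynomial exponent, and it also handles points near the algebraic
locus.

The Wronskian is a polynomial in $\pi$, so we need Fel'dman's transcendence
measure. We use it as given in Theorem 2 of Nesterenko and Waldschmidt
\cite{NW}. There is an absolute constant $c_0\ge1$ such that
\begin{equation}
\label{eq:pi}
\log|P(\pi)|\ge-c_0d(\log M+d\log d)(1+\log d)
\end{equation}
if $d\ge1$, $M\ge3$, and $P\in\IZ[X]$ is non-zero, has degree at most $d$, and
the moduli of its coefficients add up to at most $M$. We write
$e(x)=e^{2\pi\sqrt{-1}x}$ and set
\[
\Lambda(n)=c_0(2n+5)d^2(1+\log d)\quad\text{with}\quad d=n(n+1).
\]
This function is increasing and $\Lambda(n)=O(n^5\log(2n))$.

\begin{lemma}
\label{lem:split}
Let $n\ge1$, $a_0,\ldots,a_n\in\IC$, and $\lambda,\epsilon>0$. Consider the
points $q\in[0,1]^n\cap\IQ^n(T)$ with
$|\sum_{i=0}^na_ie(q_i)|\le T^{-\lambda}$, where $q_0=0$. For all but
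$O(T^\epsilon)$ of them there is a partition of $\{0,\ldots,n\}$ into at least
two non-empty sets $I$, each of which satisfies
\[
\Bigl|\sum_{i\in I}a_ie(q_i)\Bigr|\le T^{\Lambda(n)-\lambda}.
\]
\end{lemma}
\begin{proof}
Suppose not. Then there are $T_\nu$ and sets $S_\nu$ of at least
$\nu T_\nu^\epsilon$ points without such a partition. We apply Proposition
\ref{prop:arcs} with $s=n$ to $f(x)=a_0+\sum_{i=1}^na_ie(x_i)$.

Let $I_1,\ldots,I_m$ be the classes of $\{0,\ldots,n\}$ under the relation
$\Theta q_i=\Theta q_j$. We have $m\ge2$, as $\Theta q_0=0$ and $\Theta q\ne0$.
For almost all $\nu$, the germ $\gamma_{\nu,i}(t)-q_{\nu,i}$ is the same for all
$i\in I_k$, where $\gamma_{\nu,0}=0$. We call it $y_k(t)$ and drop the index
$\nu$. The integers $y_1'(0),\ldots,y_m'(0)$ are pairwise distinct, and
\[
f(\gamma(t))=\sum_{k=1}^mC_ke(y_k(t))\quad\text{with}\quad
C_k=\sum_{i\in I_k}a_ie(q_i).
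\]

For $0\le j<m$ let $B_{jk}(X)$ be the $j$-th derivative of $e^{Xy_k(t)}$ at
$t=0$. By (\ref{eq:arcs}) it is a polynomial in $\IZ[X]$ with coefficients
$O(T^{\beta j})$. Its degree is at most $j$ and the coefficient of $X^j$ is
$y_k'(0)^j$. Let $w=\det(B_{jk})$. This integer polynomial has degree at most
$\binom m2\le d/2$ and coefficients $O(T^{\beta d/2})$. The coefficient of
$X^{\binom m2}$ is the Vandermonde determinant of the $y_k'(0)$, so $w\ne0$. We
apply (\ref{eq:pi}) to $P(X)=w(2\sqrt{-1}X)w(-2\sqrt{-1}X)$ and get
\[
|w(2\pi\sqrt{-1})|^2=|P(\pi)|\gg T^{-\Lambda(n)}.
\]

By (\ref{eq:arcs}), and by the hypothesis when $j=0$, we have
\[
\Bigl|\sum_{k=1}^mB_{jk}(2\pi\sqrt{-1})C_k\Bigr|
=|(f\circ\gamma)^{(j)}(0)|\ll T^{\beta j-\lambda}\quad\text{for }0\le j<m.
\]
Cramer's Rule yields $|C_k|\ll T^{\beta d/2+\Lambda(n)/2-\lambda}$ for all $k$.
As $\beta d<\Lambda(n)$, the classes $I_k$ form a partition of the required kind
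for almost all $\nu$. This is a contradiction.
\end{proof}

The rest is an induction on subsums, as in Section 8 of \cite{Hab}.

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Set $\lambda_k=k(\Lambda(n)+2)$. As $\lambda_{n+1}=O(n^6\log(2n))$, it suffices
to prove the theorem with $\lambda=\lambda_{n+1}$.

We consider sums $\Sigma=\sum_{i\in I}a_i\zeta_i$, where
$I\subseteq\{0,\ldots,n\}$ has $k\ge1$ elements and the $\zeta_i$ are roots of
unity. The \emph{order} of $\Sigma$ is the least $M\ge1$ with
$(\zeta_i/\zeta_j)^M=1$ for all $i,j\in I$. We call $\Sigma$ \emph{small} if
$0<|\Sigma|<M^{-\lambda_k}$. We call it \emph{isolated} if it is small, $k\ge2$,
and no proper subsum $\Sigma'$ satisfies $0<|\Sigma'|<M^{-\lambda_{k-1}}$. Let
$\cE$ be the set of orders of isolated sums. We claim that for all $\epsilon>0$
\begin{equation}
\label{eq:sparse}
\#\{M\in\cE:M\le T\}=O(T^\epsilon).
\end{equation}

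Let $T$ be large and let $\Sigma$ be small, of order $M\in(T/2,T]$, with $k\ge2$
terms. After dividing by one $\zeta_i$, it is given by a rational point of
$[0,1)^{k-1}$ of height $M$. Moreover, $|\Sigma|\le T^{1-\lambda_k}$. By Lemma
\ref{lem:split}, apart from $O(T^\epsilon)$ such points, $\Sigma$ splits into
proper subsums of modulus at most
$T^{\Lambda(n)+1-\lambda_k}<M^{-\lambda_{k-1}}$. One of them is non-zero, so
$\Sigma$ is not isolated. We sum over $I$ and over dyadic ranges to get
(\ref{eq:sparse}).

Fix $M_0\ge1$. We show by induction on $k$ that there is $\delta_k>0$ with the
following property. If a small sum with at most $k$ terms has modulus less than
$\delta_k$, then its order is divisible by an element of $\cE$ greater than
$M_0$.

For $k=1$ we take $\delta_1=\min_i|a_i|$, and there is no such sum. Let $k\ge2$
and choose $M_1\ge\max\{M_0,1/\delta_{k-1}\}$. The sums of order at most $M_1$
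have finitely many moduli. We take $\delta_k\le\delta_{k-1}$ below all the
non-zero ones. Let $\Sigma$ be small with $k$ terms and $|\Sigma|<\delta_k$. Its
order $M$ then exceeds $M_1$. If $\Sigma$ is isolated, then $M\in\cE$ and we are
done. Otherwise it has a proper subsum with
\[
0<|\Sigma'|<M^{-\lambda_{k-1}}\le M^{-1}<\delta_{k-1}.
\]
The order of $\Sigma'$ divides $M$. So $\Sigma'$ is small and the induction
hypothesis applies to it.

Now let $N$ be as in the theorem with $N^{-\lambda}<\delta_{n+1}$. The
corresponding sum has order dividing $N$, so it is small. Hence $N$ is a
multiple of some $M\in\cE$ with $M>M_0$. Taking $M_0=1$, we see that all large
primes $N$ as in the theorem lie in $\cE$. So (\ref{eq:sparse}) gives the second
assertion. For general $M_0$, the set of all $N$ in question has upper density
at most
\[
\sum_{M\in\cE,\ M>M_0}\frac1M.
\]
By (\ref{eq:sparse}) this tends to $0$ as $M_0\to\infty$.
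\end{proof}

\end{document}
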